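\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\cT}{\mathcal{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}

\title[Minimal Ramsey graphs for cliques versus cycles]{An elementary proof of the minimum degree bounds for minimal Ramsey graphs for cliques versus cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Write $s_q(H_1,\dots,H_q)$ for the least minimum degree of a graph that is minimal Ramsey for $(H_1,\dots,H_q)$. Bishnoi, Boyadzhiyska, Clemens, Gupta, Lesgourgues, and Liebenau proved that a tuple $\cT$ of $q_1$ cycles $C_\ell$, with $\ell\geq4$, and $q_2$ cliques $K_t$ satisfies $s_{q_2}(K_t)+q_1\leq s_{q_1+q_2}(\cT)\leq s_{q_1+q_2}(K_t)$. Their argument rests on signal senders, sparse regularity, and the K\L R counting lemma for cycles. We give a short proof that needs only Ramsey's theorem and the existence of hypergraphs with large girth and small independence number. It allows the cycles to have different lengths and the cliques to have different sizes. It also recovers their exact two-color results for cycles and their asymptotic result for large $q_1$.
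\end{abstract}

\section{Introduction}

We call a graph $G$ \emph{Ramsey} for a tuple $(H_1,\dots,H_q)$ if, however its edges are colored with $1,\dots,q$, some color $i$ contains a copy of $H_i$. It is \emph{Ramsey-minimal} if none of its proper subgraphs has this property. The least minimum degree of a Ramsey-minimal graph is denoted by $s_q(H_1,\dots,H_q)$, or by $s_q(H)$ when every $H_i$ equals $H$.

This parameter goes back to Burr, Erd\H{o}s, and Lov\'asz~\cite{BEL}, who showed that $s_2(K_t,K_k)=(t-1)(k-1)$. For more colors, Fox, Grinshpun, Liebenau, Person, and Szab\'o~\cite{FGLPS16} reduced the computation of $s_q(K_t)$ to a packing problem and found its growth in $q$ up to polylogarithmic factors. Boyadzhiyska, Clemens, and Gupta~\cite{BCG} proved that $s_q(C_\ell)=q+1$ for $\ell\geq4$. The upper bounds in these papers come from gadgets called signal senders, which have since been constructed for all tuples of cliques by Boyadzhiyska and Lesgourgues~\cite{BL}.

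Tuples containing both cycles and cliques were treated by Bishnoi, Boyadzhiyska, Clemens, Gupta, Lesgourgues, and Liebenau~\cite{BBCGLL}. Let $\cT(q_1,q_2,\ell,t)$ consist of $q_1$ copies of $C_\ell$ followed by $q_2$ copies of $K_t$. Their main theorem is as follows.

\begin{theorem}[{\cite[Theorem 1.3]{BBCGLL}}]\label{thm:main}
If $\ell\geq4$, $t\geq3$, $q_1,q_2\geq1$, and $q=q_1+q_2$, then
\[
s_{q_2}(K_t)+q_1\leq s_q(\cT(q_1,q_2,\ell,t))\leq s_q(K_t).
\]
\end{theorem}

The difficulty lies in the upper bound, and the proof in~\cite{BBCGLL} is the only one we know of. Extending~\cite{BDKS}, it builds a Ramsey graph from a random hypergraph and analyzes it with the sparse regularity lemma and the counting lemma of~\cite{GKRS}. It then extracts determiners from this graph and combines them with the signal senders of~\cite{RS,Siggers}. Our proof uses no regularity, counting lemma, or senders, and it gives a more general statement.

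\begin{theorem}\label{thm:general}
Let $q_1,q_2\geq1$ and $q=q_1+q_2$. Let $\ell_1,\dots,\ell_{q_1}\geq4$, and let $\cK$ be a tuple of $q_2$ cliques, each on at least three vertices. For all graphs $H_1,\dots,H_{q_1}$ of minimum degree at least two,
\[
s_{q_2}(\cK)+q_1\leq s_q(C_{\ell_1},\dots,C_{\ell_{q_1}},\cK)\leq s_q(H_1,\dots,H_{q_1},\cK).
\]
\end{theorem}

Theorem~\ref{thm:main} is the case in which every $\ell_i$ equals $\ell$, and every $H_i$ and every member of $\cK$ equals $K_t$. Two further theorems of~\cite{BBCGLL} follow from the same argument in a few lines each.

\begin{theorem}[{\cite[Theorem 1.2]{BBCGLL}}]\label{thm:two}
If $t\geq3$ and $k,\ell\geq4$, then $s_2(C_k,C_\ell)=3$ and $s_2(K_t,C_\ell)=2(t-1)$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.5]{BBCGLL}}]\label{thm:large}
Fix $\ell\geq4$, $t\geq3$, $q_2\geq1$, and $\eps>0$. Then $s_{q_1+q_2}(\cT(q_1,q_2,\ell,t))\leq(1+\eps)q_1$ for all sufficiently large $q_1$.
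\end{theorem}

Two observations account for the simplification. First, we need not prescribe the color of any edge. We start from a graph $R$ for which \emph{every} admissible coloring with the clique-colors serves our purpose, so it is enough to keep the cycle-colors off $R$. Second, this can be done by replacing each vertex of $R$ with a small complete graph that is forced to contain a long path in every cycle-color. The same paths then close the monochromatic cycle at the end of the proof.

Several ingredients are borrowed. Blowing up vertices into graphs built on high-girth hypergraphs, and then making the edges between them monochromatic, is the color focusing technique of Fox, Grinshpun, Liebenau, Person, and Szab\'o~\cite{FGLPS14}. Lemmas~\ref{lem:sparse} and~\ref{lem:focus} are versions of their tools. The recoloring in Lemma~\ref{lem:easy} adapts the lower bound arguments of~\cite[Section 4]{BBCGLL}. Attaching a vertex to every set of a given size is familiar from the bipartite case~\cite{FL}.

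\medskip
\noindent\textbf{Organization of the paper.}
Section~\ref{sec:prelim} sets up the notation and states the main technical result, Theorem~\ref{thm:tech}. Assuming it, we deduce Theorem~\ref{thm:two} in Section~\ref{sec:two}, and Theorems~\ref{thm:general} and~\ref{thm:large} in Section~\ref{sec:proofs}. Theorem~\ref{thm:tech} is proved in Section~\ref{sec:construction}. A reader interested only in Theorem~\ref{thm:main} may skip Sections~\ref{sec:two} and~\ref{sec:large}.

\section{Preliminaries}\label{sec:prelim}

All colorings are edge-colorings, and the length of a path is its number of edges. For a graph $R$ and a set $S\subseteq V(R)$, let $R+S$ be the graph obtained by adding a new vertex with neighborhood $S$.

Fix $q_1\geq1$ and $q_2\geq0$, and let $q=q_1+q_2$. As in~\cite{BBCGLL}, we call $1,\dots,q_1$ the \emph{cycle-colors} and $q_1+1,\dots,q$ the \emph{clique-colors}. Fix $\ell_i\geq4$ for each cycle-color $i$ and $t_j\geq3$ for each clique-color $j$, and set
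\[
\cC=(C_{\ell_1},\dots,C_{\ell_{q_1}}),\qquad \cK=(K_{t_{q_1+1}},\dots,K_{t_q}),\qquad \cT=(\cC,\cK),\qquad L=\max_i\ell_i.
\]
A $q$-coloring is \emph{$\cT$-free} if no color contains the corresponding member of $\cT$. A $\cT$-free coloring is \emph{$\cC$-free} if it uses only cycle-colors, and \emph{$\cK$-free} if it uses only clique-colors. Thus a graph is Ramsey for $\cK$ exactly when it has no $\cK$-free coloring. For $q_2=0$, this means that it has an edge.

\subsection{Robust pairs}

The following notion involves only the cliques and the number $q_1$.

\begin{definition}
Let $R$ be a graph with a $\cK$-free coloring, and let $N\subseteq V(R)$. The pair $(R,N)$ is \emph{robust} if $R+(N\setminus X)$ is Ramsey for $\cK$ for every $X\subseteq N$ with $|X|\leq q_1$. Let $\rho$ be the least value of $|N|$ over all robust pairs.
\end{definition}

A robust pair has $|N|>q_1$, since otherwise we could take $X=N$. The next lemma shows in particular that robust pairs exist.

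\begin{lemma}\label{lem:easy}
If $H_1,\dots,H_{q_1}$ have minimum degree at least two, then $\rho\leq s_q(H_1,\dots,H_{q_1},\cK)$.
\end{lemma}

\begin{proof}
Let $G$ be Ramsey-minimal for this tuple, let $v$ be a vertex of minimum degree, and let $N$ be its neighborhood. Take a coloring $\phi$ witnessing that $G-v$ is not Ramsey. Let $R$ be the spanning subgraph of $G-v$ formed by the edges with clique-colors. We claim that $(R,N)$ is robust.

The restriction of $\phi$ to $R$ is $\cK$-free. Suppose that $R+(N\setminus X)$ has a $\cK$-free coloring for some $X\subseteq N$ with $|X|\leq q_1$. Use this coloring in $G$, with $v$ as the new vertex. Keep $\phi$ on the remaining edges of $G-v$, and give the edges from $v$ to $X$ distinct cycle-colors. No clique-color $j$ contains $K_{t_j}$. In a cycle-color $i$ the vertex $v$ has degree at most one, so a copy of $H_i$ would avoid $v$ and would already be present under $\phi$. Hence $G$ is not Ramsey, a contradiction.
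\end{proof}

Our main technical result is the converse for cycles.

\begin{theorem}\label{thm:tech}
For every robust pair $(R,N)$ there are graphs $G_0\subseteq G$ such that $G$ is Ramsey for $\cT$, the graph $G_0$ is not, and $G$ arises from $G_0$ by adding vertices of degree $|N|$.
\end{theorem}

A Ramsey-minimal subgraph of $G$ cannot lie inside $G_0$, so it contains a vertex of degree at most $|N|$. Thus $s_q(\cT)\leq\rho$, and Lemma~\ref{lem:easy} with $H_i=C_{\ell_i}$ gives equality.

\begin{cor}\label{cor:formula}
We have $s_q(\cT)=\rho$.
\end{cor}

\subsection{Sparse unions}

A \emph{cycle of length $s$} in a hypergraph is a cycle of length $2s$ in its vertex--hyperedge incidence graph. Given a graph $Y$, take a $v(Y)$-uniform hypergraph with no cycle of length at most $L$, and place a copy of $Y$ on each hyperedge. We call the resulting graph a \emph{sparse union} of copies of $Y$.

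These copies are edge-disjoint, as there are no cycles of length two. Moreover, every cycle of length at most $L$ in a sparse union lies in a single copy. Otherwise, the vertices at which it changes copies, together with the hyperedges it visits, would form a closed non-backtracking walk of length at most $2L$ in the incidence graph. Applying this to triangles, we see that every clique with an edge also lies in a single copy.

Therefore, if we give all copies the same coloring of $Y$, then \emph{no color acquires a larger clique or a new cycle length up to $L$}. In particular, if $Y$ has a $\cC$-free or a $\cK$-free coloring, then so does the sparse union.

The next lemma restates a classical theorem of Erd\H{o}s and Hajnal~\cite{EH66}. We recall the standard proof.

\begin{lemma}\label{lem:sparse}
For every graph $Y$ and every $0<\eps\leq1$, there is a sparse union $Y^*$ of copies of $Y$ in which every set of at least $\eps v(Y^*)$ vertices contains one of the copies.
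\end{lemma}

\begin{proof}
Let $h=v(Y)$. If $h=1$, take $Y^*=Y$. Otherwise let $n$ be large, and make each $h$-subset of $[n]$ a hyperedge independently with probability $p=n^{1-h+1/(2L)}$. For $2\leq s\leq L$, the expected number of cycles of length $s$ is at most $n^{s(h-1)}p^s\leq n^{1/2}$. The expected number of sets of size $a=\lceil\eps n/2\rceil$ containing no hyperedge is at most $2^n\exp(-p\binom ah)=o(1)$. Hence some outcome has no such set and at most $n/2$ cycles of length at most $L$. Delete a vertex from each of these cycles, along with the hyperedges containing it, and place copies of $Y$ on the remaining hyperedges.
\end{proof}

\section{Two-color cases}\label{sec:two}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
When $q_2=0$, a pair $(R,N)$ is robust exactly when $R$ is edgeless and $|N|>q_1$. Corollary~\ref{cor:formula} therefore gives $s_q(C_{\ell_1},\dots,C_{\ell_q})=q+1$, which includes the first statement.

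Now let $q_1=q_2=1$ and $\cK=(K_t)$. A pair $(R,N)$ is robust exactly when $R$ is $K_t$-free, $R[N]$ contains $K_{t-1}$, and no vertex belongs to all copies of $K_{t-1}$ in $R[N]$. Two disjoint copies of $K_{t-1}$ show that $\rho\leq2(t-1)$.

The reverse inequality is a case of Hajnal's lemma~\cite{Hajnal}, whose proof we include. List the copies of $K_{t-1}$ in $R[N]$, and let $I$ and $U$ be the intersection and the union of those listed so far. After the first copy, $|I|+|U|=2(t-1)$. If $S$ is the next copy, then $I\cup(S\cap U)$ is a clique, so $|I\setminus S|+|S\cap U|\leq t-1=|S|$. Thus $|I\setminus S|\leq|S\setminus U|$, and $|I|+|U|$ does not decrease. At the end $I$ is empty, so $|N|\geq|U|\geq2(t-1)$.
\end{proof}

\section{Proof of Theorems~\ref{thm:general} and~\ref{thm:large}}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:general}}

The upper bound is Corollary~\ref{cor:formula} combined with Lemma~\ref{lem:easy}. For the lower bound, take a robust pair $(R,N)$ with $|N|=\rho$ and any $X\subseteq N$ of size $q_1$. The graph $R+(N\setminus X)$ is Ramsey for $\cK$, while $R$ is not. A Ramsey-minimal subgraph of it must contain the new vertex, so $s_{q_2}(\cK)\leq\rho-q_1=s_q(\cT)-q_1$.\qed

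\subsection{Proof of Theorem~\ref{thm:large}}\label{sec:large}

Let $r$ be the least integer such that $K_r$ is Ramsey for $\cK$, and define $\delta$ by $1/(1-\delta)=1+\eps/2$. Apply Lemma~\ref{lem:sparse} to $Y=K_{r-1}$ with $\delta$ in place of $\eps$. The resulting graph $Y^*$ has a $\cK$-free coloring, and its order $n_0$ does not depend on $q_1$.

Let $R$ consist of $\lceil(1+\eps/2)q_1/n_0\rceil$ disjoint copies of $Y^*$, and let $N=V(R)$. If $|X|\leq q_1$, then $|N\setminus X|\geq\delta|N|$. So some copy of $Y^*$ has at least $\delta n_0$ vertices outside $X$, and these contain a $K_{r-1}$. It follows that $R+(N\setminus X)$ contains $K_r$, and hence $(R,N)$ is robust. By Corollary~\ref{cor:formula},
\[
s_q(\cT)\leq|N|\leq(1+\eps/2)q_1+n_0,
\]
which is at most $(1+\eps)q_1$ once $q_1\geq2n_0/\eps$.\qed

\section{Construction of the Ramsey graph}\label{sec:construction}

We now prove Theorem~\ref{thm:tech}. After two preliminary lemmas, we build a graph $D$ in which every clique-color is forced to contain a clique of at least half the forbidden size. Doubling the vertices of such a clique is what will exclude the clique-colors from the small complete graphs that replace the vertices of $R$.

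\subsection{Preliminary results}

Let $B$ be a graph, and let $Y_u$, for $u\in V(B)$, be vertex-disjoint graphs. The \emph{blow-up} of $B$ by these graphs is their union together with all edges between $Y_u$ and $Y_w$ for each $uw\in E(B)$. A \emph{transversal} is an element $x=(x_u)$ of $\prod_uV(Y_u)$. Every transversal spans a copy of $B$.

\begin{lemma}\label{lem:focus}
Let $Y$ be a graph, $U$ a finite set, and $k\geq1$. There are vertex-disjoint sparse unions $Y_u$, $u\in U$, of copies of $Y$ with the following property. For every function $f$ from $\prod_uV(Y_u)$ to a set of size $k$, there are copies $A_u\subseteq Y_u$ of $Y$ such that $f$ is constant on $\prod_uV(A_u)$.
\end{lemma}

\begin{proof}
We use induction on $|U|$, the case $U=\emptyset$ being trivial. Fix $w\in U$, choose the graphs $Y_u$ for $u\neq w$ by induction, and let $\Pi$ be the product of their vertex sets. Obtain $Y_w$ from Lemma~\ref{lem:sparse} with $\eps=k^{-|\Pi|}$. Given $f$, classify the vertices $y$ of $Y_w$ by the function $f(\cdot,y)$ on $\Pi$. There are at most $k^{|\Pi|}$ classes, so the largest contains a copy $A_w$ of $Y$. Apply the induction hypothesis to the function shared by the vertices of $A_w$.
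\end{proof}

The second lemma is a well-known property of the shift graphs of Erd\H{o}s and Hajnal~\cite{EH68}.

\begin{lemma}\label{lem:shift}
There is a triangle-free graph $Q$ with no $\cC$-free coloring.
\end{lemma}

\begin{proof}
Let $Q_M$ have the pairs $(a,b)$ with $1\leq a<b\leq M$ as vertices, and join $(a,b)$ to $(b,c)$ whenever $a<b<c$. Adjacent vertices have different first coordinates. In a triangle, if $(a,b)$ had the smallest first coordinate, then both other vertices would have first coordinate $b$. So $Q_M$ is triangle-free.

The edges of $Q_M$ correspond to the triples in $[M]$. By Ramsey's theorem for triples~\cite{Ramsey}, if $M$ is large, then every $q_1$-coloring of $Q=Q_M$ contains a monochromatic $Q_{L+1}$. This graph contains the $4$-cycle $(1,3),(3,4),(2,3),(3,5)$. For $5\leq\ell\leq L$, it also contains the $\ell$-cycle $(1,2),(2,3),\dots,(\ell-1,\ell),(2,\ell-1)$.
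\end{proof}

\subsection{Construction of a special graph $D$}

The following is a weak statement of the kind proved by Folkman~\cite{Folkman} and by Ne\v{s}et\v{r}il and R\"odl~\cite{NR}. Since we can afford to lose a factor of two, it has a direct proof.

\begin{lemma}\label{lem:D}
There is a graph $D$ that has a $\cK$-free coloring and such that every $\cT$-free coloring of $D$ contains, for each clique-color $j$, a clique of color $j$ on at least $t_j/2$ vertices.
\end{lemma}

\begin{proof}
For a coloring $\phi$, let $\omega_j(\phi)\geq1$ be the largest order of a clique all of whose edges have color $j$. With sums running over the clique-colors, set
\[
\mu(\phi)=\sum_j\lfloor\log_2\omega_j(\phi)\rfloor,\qquad m_j=\lfloor\log_2(t_j-1)\rfloor,\qquad m=\sum_jm_j.
\]
Let $Q$ be as in Lemma~\ref{lem:shift}, and let $D_0$ be a single vertex. Given $D_s$, apply Lemma~\ref{lem:focus} with $Y=D_s$, $U=V(Q)$, and $k=q^{e(Q)}$, and let $D_{s+1}$ be the blow-up of $Q$ by the resulting graphs $Y_u$. We show that $D=D_m$ has both properties.

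Given a coloring of $D_s$, we can color $D_{s+1}$ by repeating it on every copy of $D_s$ and giving all edges between different graphs $Y_u$ a single clique-color $j$. As $Q$ is triangle-free, a clique meets at most two of the $Y_u$. So this step at most doubles $\omega_j$ and leaves the clique numbers of the other colors unchanged. Using each clique-color $j$ in exactly $m_j$ of the $m$ steps, we obtain a coloring of $D$ with $\omega_j\leq2^{m_j}<t_j$ for all $j$. This coloring is $\cK$-free.

Next we prove by induction that $\mu(\phi)\geq s$ for every $\cT$-free coloring $\phi$ of $D_s$. This is clear for $s=0$. Let $\phi$ be a $\cT$-free coloring of $D_{s+1}$, and map each transversal to the coloring of $Q$ that it carries. Lemma~\ref{lem:focus} gives copies $A_u\subseteq Y_u$ of $D_s$ such that all transversals through them carry the same coloring of $Q$. This coloring is $\cT$-free, so by Lemma~\ref{lem:shift} some edge $uw$ of $Q$ has a clique-color $j$. Then all edges between $A_u$ and $A_w$ have color $j$.

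Let $\phi_u$ and $\phi_w$ be the restrictions of $\phi$ to $A_u$ and $A_w$, where without loss of generality $\omega_j(\phi_u)\leq\omega_j(\phi_w)$. Then $\omega_j(\phi)\geq2\omega_j(\phi_u)$, and in every other color the clique number of $\phi$ is at least that of $\phi_u$. Hence $\mu(\phi)\geq\mu(\phi_u)+1\geq s+1$.

Finally, let $\phi$ be a $\cT$-free coloring of $D$. The term of $\mu(\phi)$ indexed by $j$ is at most $m_j$, because $\omega_j(\phi)\leq t_j-1$. Since $\mu(\phi)\geq m$, it equals $m_j$ for every $j$. Thus $\omega_j(\phi)\geq2^{m_j}\geq t_j/2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:tech}}

Let $h$ be the largest integer such that $K_h$ has a $\cC$-free coloring, and note that $h\geq3$. We observe that
\begin{equation}\label{eq:paths}
\text{every $\cC$-free coloring of $K_h$ has a path of length $\ell_i-2$ in each cycle-color $i$.}
\end{equation}
Indeed, if color $i$ had no such path, then joining a new vertex to all others in color $i$ would give a $\cC$-free coloring of $K_{h+1}$.

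Let $(R,N)$ be a robust pair, let $n=|N|$, and let $D$ be as in Lemma~\ref{lem:D}. The construction has three steps.

\begin{enumerate}[label=(\arabic*)]
\item Let $B$ be the sparse union of copies of the disjoint union $D\sqcup R$ given by Lemma~\ref{lem:sparse} with $\eps=1/(q_2+1)$. Obtain $B^+$ from $B$ by adding, for each $n$-set $W\subseteq V(B)$, a vertex $v_W$ with neighborhood $W$.
\item Apply Lemma~\ref{lem:focus} with $Y=K_h$, $U=V(B)$, and $k=q^{e(B^+)}$. Let $G_0$ be the blow-up of $B$ by the resulting graphs $Y_u$.
\item Obtain $G$ from $G_0$ by adding, for each transversal $x$ and each $n$-set $W\subseteq V(B)$, a vertex $v_{x,W}$ with neighborhood $\{x_u:u\in W\}$.
\end{enumerate}

The added vertices have degree $n$, as required. To see that $G_0$ is not Ramsey for $\cT$, take a $\cK$-free coloring of $B$ and a $\cC$-free coloring of each $Y_u$. These exist because the graphs are sparse unions. Give all edges between $Y_u$ and $Y_w$ the color of $uw$. A cycle in a cycle-color stays within one $Y_u$. A clique in a clique-color meets each $Y_u$ at most once, so it corresponds to a clique of that color in $B$. Hence the coloring is $\cT$-free.

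It remains to show that $G$ is Ramsey for $\cT$. Suppose that $\phi$ is a $\cT$-free coloring of $G$. Each transversal $x$, together with the vertices $v_{x,W}$, spans a copy of $B^+$ and so carries a $\cT$-free coloring of $B^+$. By Lemma~\ref{lem:focus}, there are copies $A_u\subseteq Y_u$ of $K_h$ such that all $x\in\prod_uV(A_u)$ carry the same coloring $\psi$. This means the following.
\begin{enumerate}[label=(\alph*)]
\item\label{a} For $uw\in E(B)$, all edges between $A_u$ and $A_w$ have color $\psi(uw)$.
\item\label{b} For $x\in\prod_uV(A_u)$ and $w\in W$, the edge $v_{x,W}x_w$ has color $\psi(v_Ww)$.
\end{enumerate}

\smallskip
\emph{Step 1: excluding the clique-colors from the graphs $A_u$.}
Label each $u\in V(B)$ with a clique-color that appears in $A_u$, or with $0$ if there is none. There are at most $q_2+1$ labels, so $B$ contains a copy of $D\sqcup R$ whose vertices all have the same label. From now on $D$, $R$, and $N$ refer to this copy.

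Suppose that the common label is a clique-color $j$. By Lemma~\ref{lem:D}, the graph $D$ contains a clique $S$ of color $j$ under $\psi$ with $|S|\geq t_j/2$. Pick an edge of color $j$ in $A_u$ for each $u\in S$. By~\ref{a}, the ends of these edges form a clique of color $j$ on $2|S|\geq t_j$ vertices, a contradiction. So the common label is $0$, and $\phi$ is $\cC$-free on $A_u$ for all $u\in V(R)$. By~\eqref{eq:paths}, each of these graphs $A_u$ contains a path of length $\ell_i-2$ in every cycle-color $i$.

\smallskip
\emph{Step 2: excluding the cycle-colors from $R$.}
Suppose that an edge $uw$ of $R$ has a cycle-color $i$ under $\psi$. By~\ref{a}, a path of length $\ell_i-2$ and color $i$ in $A_u$ forms a $C_{\ell_i}$ of color $i$ with any vertex of $A_w$. This is impossible, so $\psi$ uses only clique-colors on $R$.

\smallskip
\emph{Step 3: closing a cycle.}
Let $X$ be the set of those $u\in N$ for which $\psi(v_Nu)$ is a cycle-color. By Step 2, $\psi$ restricts to a $\cK$-free coloring of $R+(N\setminus X)$, with $v_N$ as the new vertex. As $(R,N)$ is robust, we have $|X|>q_1$. So there are distinct $u,w\in N$ and a cycle-color $i$ with $\psi(v_Nu)=\psi(v_Nw)=i$.

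Take a path $P$ of length $\ell_i-4$ and color $i$ in $A_u$, with ends $a$ and $a'$, where $a=a'$ if $\ell_i=4$. Take also a vertex $b$ of $A_w$. Choose distinct transversals $x,x'\in\prod_zV(A_z)$ with
\[
x_u=a,\qquad x'_u=a',\qquad x_w=x'_w=b.
\]
They can be made to differ in a third coordinate, since $v(B)\geq v(D)+|N|\geq3$ and $h\geq3$. By~\ref{b}, the four edges
\[
a'v_{x',N},\qquad v_{x',N}b,\qquad bv_{x,N},\qquad v_{x,N}a
\]
all have color $i$. Together with $P$ they form a $C_{\ell_i}$ of color $i$. This contradiction completes the proof.\qed

\section{Concluding remarks}

In~\cite[Lemma 4.2]{BBCGLL}, the value $s_q(\cT(q_1,q_2,\ell,t))$ is identified with a packing parameter $P=P_{q_1,q_2}(t-1)$. This is the least $n$ for which there are edge-disjoint $K_t$-free graphs $G_j$ on $[n]$, one for each clique-color, with the following property: every map $\lambda\colon[n]\to[q]$ either repeats a cycle-color or has $K_{t-1}\subseteq G_j[\lambda^{-1}(j)]$ for some clique-color $j$. None of our proofs needs this identity, but Corollary~\ref{cor:formula} reduces it to a known statement about cliques alone.

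Given a robust pair $(R,N)$, restrict the color classes of a $\cK$-free coloring of $R$ to $N$. If $\lambda$ repeats no cycle-color, let $X$ be the set of vertices it maps to cycle-colors, and color the new edges of $R+(N\setminus X)$ according to $\lambda$. A monochromatic $K_t$ appears, and it contains the new vertex. Thus $P\leq\rho$.

Conversely, let the graphs $G_j$ on $[P]$ be given. By~\cite[Theorem 2.2]{FGLPS16}, any $q_2\geq2$ edge-disjoint $K_t$-free graphs on a common vertex set lie in a graph $R$ that has a $\cK$-free coloring and in all of whose $\cK$-free colorings they are monochromatic in distinct colors. For $q_2=1$, take $R=G_q$. Suppose that $R+([P]\setminus X)$ has a $\cK$-free coloring with $|X|\leq q_1$, and rename the colors so that $G_j$ has color $j$. The colors of the new edges, together with distinct cycle-colors on $X$, define a map $\lambda$ violating the property above. So $(R,[P])$ is robust and $\rho\leq P$.

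Our argument bypasses the set-senders and set-determiners of~\cite{BBCGLL} and does not reprove their existence. Those gadgets give control over individual edges, which other problems on Ramsey-minimal graphs may require.

Finally, Theorem~\ref{thm:general} says that, next to a fixed tuple of cliques, cycles of length at least four minimize $s_q$ among all graphs of minimum degree at least two. It would be interesting to know which other graphs attain this minimum.

\end{document}
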